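\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{question}{Question}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\cl}{cl}

\newcommand{\Naturals}{{\mathbb N}}
\newcommand{\bN}{\beta\Naturals}
\newcommand{\Nstar}{\Naturals^*}
\newcommand{\cee}{\mathfrak c}

\title{No 2-to-1 image of $\Naturals^*$ is separable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A continuous surjection is $n$-to-1 if each of its fibers has exactly $n$
points. Levy asked whether $\Nstar=\bN\setminus\Naturals$ has a separable
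2-to-1 image. Under CH and under PFA every 2-to-1 image is a copy of
$\Nstar$, but Dow and Shelah used tie-points to show that this can fail.
We answer Levy's question in ZFC: an $n$-to-1 image of $\Nstar$ is nowhere
ccc, and its countable subsets are $C^*$-embedded. In fact, an $n$-to-1 map
on any compact $F$-space is a trivial covering over each closed ccc
subspace of its range. In particular, $\bN$ is the only $n$-to-1 image of
$\bN$. Assuming only $\cee<\aleph_\omega$, we also show that an $n$-to-1 map
on $\Nstar$ is made up of finitely many covering maps and that its range is
a Parovi\v cenko space.
\end{abstract}

\maketitle

\section{Introduction}

A map $f$ from a compact space $X$ onto a compact space $K$ is
{\em $n$-to-1\/} if $|f^{-1}(y)|=n$ for every $y\in K$. Throughout, $n$ is a
positive integer, maps are continuous and compact spaces are Hausdorff. We
say that $f$ {\em splits over\/} a set $T\subset K$, or just that $T$ is
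{\em split\/}, if there are pairwise disjoint closed sets
$X_1,\ldots,X_n\subset X$ with $T\subset f[X_j]$ for each $j$. For closed
$T$ this says that, above $T$, the map $f$ is the projection of
$T\times n$ onto $T$.

Van Douwen \cite{vD} found a map from $\bN$ onto a space without isolated
points whose fibers have {\em at most\/} two points. Its restriction to
$\Nstar$ is still onto, so $\Nstar$ has a separable image under a map with
fibers of size one or two. Levy \cite{Levy} asked whether $\Nstar$ has a
separable 2-to-1 image, and whether every 2-to-1 image of $\Nstar$ is
homeomorphic to $\Nstar$. He proved that such an image has weight $\cee$ and
that the closure of each of its countably infinite discrete subsets is a
copy of $\bN$. The image is a copy of $\Nstar$ under CH, by Dow and Techanie
\cite{DT}, and under PFA, by Dow \cite{DowPFA}. Dow and Shelah \cite{DS}
then showed that the second question is undecidable. They produced a model
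in which a 2-to-1 image, obtained from two symmetric tie-points, is not a
copy of $\Nstar$. As far as we know, the first question has remained open.
We answer it in ZFC.

\begin{theorem}\label{main}
An $n$-to-1 map from $\Nstar$ onto a space $K$ splits over every closed ccc
subspace of $K$. Consequently no non-empty open subset of $K$ is ccc, and
every countable subset of $K$ is $C^*$-embedded.
\end{theorem}

\begin{corollary}
No 2-to-1 image of $\Nstar$ is separable.
\end{corollary}

The splitting assertion holds for maps on any compact $F$-space (Theorem
\ref{ccc}). It follows that every $n$-to-1 image of $\bN$ is homeomorphic to
$\bN$. Dow and van Mill \cite{DvM} extended van Douwen's example by mapping
$\bN$ onto a space without isolated points with all fibers of size $n-1$ or
$n$, and they used CH to show that this is best possible. So CH is not
needed for that.

Our second result describes the whole image. Recall that a
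{\em Parovi\v cenko space\/} is a compact zero-dimensional $F$-space of
weight $\cee$, without isolated points, in which non-empty $G_\delta$-sets
have non-empty interior. Under CH, $\Nstar$ is the only such space (see
\cite{vM}).

\begin{theorem}\label{two}
Assume that $\cee<\aleph_\omega$ and let $f$ be an $n$-to-1 map from
$\Nstar$ onto $K$. Then $K$ is a Parovi\v cenko space. Moreover there are
finitely many closed sets
$$K=K_0\supset K_1\supset\cdots\supset K_m=\emptyset,$$
each nowhere dense in the preceding one, such that $f$ is a covering map
over each $K_i\setminus K_{i+1}$. Each point of $K\setminus K_1$ has a
clopen neighborhood homeomorphic to $\Nstar$, and $f$ is not irreducible if
$n>1$.
\end{theorem}

This contains the two main theorems of \cite{DT}, which assume CH and
$n=2$. It also applies in the model of \cite{DS}, where $\cee=\aleph_2$, so
``Parovi\v cenko space'' cannot be replaced by ``copy of $\Nstar$''. We do
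not know if the bound on $\cee$ can be dropped.

The common obstacle in these problems is that $K$ might be covered by
nowhere dense split sets. Under CH one can avoid such sets one at a time.
Instead we build an auxiliary extremally disconnected space by a long
recursion, and only at the end use projectivity to map it into $K$. The
arguments are related to the theorem of Kunen, van Mill and Mills
\cite{KvMM} that no compact space of $\pi$-weight $\omega_1$ is covered by
nowhere dense closed $P$-sets. The use of a finite sequence of derived sets
to verify Parovi\v cenko's properties follows the plan of \cite{DT}. The
rest of this section collects the tools for both proofs, and the last
section contains some questions.

A compact space is an {\em $F$-space\/} if disjoint cozero sets have
disjoint closures. Both $\bN$ and $\Nstar$ are examples. The property
passes to closed subspaces, and it implies that countable sets are
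$C^*$-embedded (see \cite{GJ,vM}). A $\pi$-base is a family of non-empty
open sets such that every non-empty open set contains one of them, and the
$\pi$-weight is the least size, possibly finite, of a $\pi$-base. A regular
space and a dense subspace of it have the same $\pi$-weight, and if one is
ccc then so is the other.

A map $\pi$ from a compact space $F$ onto a compact space $L$ is
{\em irreducible\/} if it maps no proper closed subset onto $L$.
Equivalently, every non-empty open subset of $F$ contains $\pi^{-1}[V]$ for
some non-empty open $V\subset L$. Any surjection between compact spaces maps
some closed set irreducibly onto the range. We use the following standard
facts freely.

\begin{proposition}\label{irr}
Let $\pi:F\rightarrow L$ be irreducible. Then preimages of dense sets are
dense, and images of closed nowhere dense sets are nowhere dense. If
$V\subset L$ is open, then $V$ and $\pi^{-1}[V]$ have the same $\pi$-weight,
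and if one of them is ccc then so is the other.
\end{proposition}

From now on $f$ is an $n$-to-1 map from a compact space $X$ onto $K$. Finite
sets are split, as are subsets and closures of split sets. Suppose that
$X_1,\ldots,X_n$ witness that a closed set $T$ is split. Each $X_j$ contains
exactly one point of each fiber above $T$. By compactness there are
embeddings $s_j:T\rightarrow X_j$, which we call the {\em sections\/} over
$T$, with $f^{-1}(y)=\{s_1(y),\ldots,s_n(y)\}$ for all $y\in T$.

\begin{definition}
For a closed set $F\subset K$, let $D(F)$ be the set of points of $F$ that
have no split neighborhood in $F$. We call $F$ {\em wild\/} if
$F\neq\emptyset$ and $D(F)=F$.
\end{definition}

The set $D(F)$ is closed, and $D(F)\subset D(F')$ if $F\subset F'$. A wild
set is infinite and each of its split subsets is nowhere dense in it. If the
interior $U$ of $D(F)$ in $F$ is not empty, then $\overline U$ is wild,
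because $U\subset D(\overline U)$.

\begin{lemma}\label{local}
Each $y\in K$ belongs to a split set $O_y$ such that $O_y\cap T$ is open in
$T$ for every closed split set $T$. Hence, if $F$ is closed and $y\in F$,
then $y\notin D(F)$ if and only if $O_y\cap F$ is a neighborhood of $y$ in
$F$.
\end{lemma}

\begin{proof}
Choose open neighborhoods $G_1,\ldots,G_n$ of the $n$ points of $f^{-1}(y)$
with pairwise disjoint closures. The set $O_y=\bigcap_j f[G_j]$ is split and
contains $y$. If $s_1,\ldots,s_n$ are the sections over a closed split set
$T$, then $O_y\cap T=\bigcap_j\bigcup_i s_i^{-1}[G_j]$, which is open in
$T$. If $y\in F\setminus D(F)$, apply this to a closed split neighborhood
$T$ of $y$ in $F$. The converse holds because $O_y$ is split.
\end{proof}

We fix the sets $O_y$ for the rest of the paper. The next lemma is a version
of Levy's result on countable discrete sets.

\begin{lemma}\label{sum}
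Assume that $X$ is an $F$-space and that $F\subset K$ is closed.
\begin{enumerate}
\item The union of countably many pairwise disjoint split cozero subsets of
$F$ is split.
\item If $F$ is ccc and is not split, then the closure of some relatively
open subset of $F$ is wild.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $f^{-1}[F]$ is an $F$-space, we may assume that $F=K$. Let $W_k$
$(k\in\omega)$ be pairwise disjoint split cozero sets. By normality there
are, for each $k$, pairwise disjoint cozero sets $G^k_1,\ldots,G^k_n$ in $X$
with $W_k\subset f[G^k_j]$ for all $j$. The sets
$$G_j=\bigcup_k\left(G^k_j\cap f^{-1}[W_k]\right)\qquad(1\leq j\leq n)$$
are pairwise disjoint cozero sets. Their closures are therefore pairwise
disjoint, and they witness that $\bigcup_kW_k$ is split.

If the conclusion of (2) fails, then $D(F)$ is nowhere dense. A maximal
disjoint family of non-empty split cozero sets then has dense union. The
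family is countable, so $F$ is split by (1).
\end{proof}

A space is {\em extremally disconnected\/} (ED) if the closure of each open
set is open. It is important here that {\em no separation axiom is required
of an ED space}. We use two theorems of Gleason \cite{Gleason}. The first is
that every compact space is an irreducible image of a compact ED space. The
second is the case of the next lemma in which $P$ is compact; the general
case is a well-known consequence.

\begin{lemma}\label{lift}
Let $\pi$ map a compact space $F$ onto a compact space $L$. If $P$ is ED and
$g:P\rightarrow L$ is a map, then there is a map $\varphi:P\rightarrow F$
with $\pi\circ\varphi=g$.
\end{lemma}

\begin{proof}
Let $e:P\rightarrow\beta P$ be the compact Hausdorff reflection of $P$. Thus
$e[P]$ is dense, and every map from $P$ to a compact space factors through
$e$. By Gleason's theorem it is enough to check that $\beta P$ is ED. Let
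$U\subset\beta P$ be open and let $A$ be the closure of $e^{-1}[U]$. Since
$A$ is clopen, its characteristic function factors through $e$, so
$A=e^{-1}[B]$ for a clopen set $B$. As $e[P]$ is dense,
$B=\overline{e[A]}=\overline U$.
\end{proof}

We will build ED spaces by two operations.

\begin{definition}
Let $P$ and $Q$ be disjoint spaces, let $A\subset P$ be clopen, and let
$h:A\rightarrow Q$ be a map. Then $P\cup_hQ$ is the set $P\cup Q$, in which
$U$ is open if $U\cap P$ is open in $P$, $U\cap Q$ is open in $Q$, and
$h[U\cap A]\subset U$.

Let $\{P_\alpha:\alpha<\delta\}$ be an increasing sequence of spaces for
which the inclusions are continuous. Its {\em direct limit\/} is the set
$\bigcup_{\alpha<\delta}P_\alpha$, in which $U$ is open if each
$U\cap P_\alpha$ is open in $P_\alpha$.
\end{definition}

In $P\cup_hQ$, every neighborhood of a point $x\in A$ contains $h(x)$. It
follows that a function $\varphi$ from $P\cup_hQ$ to a Hausdorff space is
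continuous if and only if it is continuous on $P$ and on $Q$ and
\begin{equation}\label{glue}
\varphi(h(x))=\varphi(x)\quad\mbox{for all }x\in A.
\end{equation}

\begin{lemma}\label{ED}
If $P$ and $Q$ are ED, then so is $P\cup_hQ$. The direct limit of an
increasing sequence of ED spaces is ED.
\end{lemma}

\begin{proof}
Let $U$ be open in $P\cup_hQ$. Put $V=\cl_Q(U\cap Q)$ and
$$W=V\cup h^{-1}[V]\cup\cl_P\left((U\cap P)\setminus A\right).$$
The traces of $W$ on $P$ and $Q$ are clopen, and a point $x\in A$ is in $W$
if and only if $h(x)$ is. Hence $W$ is clopen. It contains $U$ since
$h[U\cap A]\subset V$. It is contained in $\overline U$ since
$x\in\overline{\{h(x)\}}$ for $x\in A$. Thus $\overline U=W$.

Now let $V$ be open in the direct limit of the ED spaces $P_\alpha$
$(\alpha<\delta)$, and let $U$ be the interior of $\overline V$. The sets
$W_\alpha=\cl_{P_\alpha}(U\cap P_\alpha)$ increase with $\alpha$ and are
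contained in $\overline V$. Their union $W$ is open, because
$W\cap P_\alpha=\bigcup_{\beta\geq\alpha}(W_\beta\cap P_\alpha)$ and
$W_\beta$ is open in $P_\beta$. Therefore $W\subset U$. This means that each
$U\cap P_\alpha$ is closed in $P_\alpha$. So $U$ is closed, and
$\overline V=U$.
\end{proof}

\begin{lemma}\label{chain}
Let $F$ be a non-empty compact space, $\mu$ an infinite cardinal, and
$\pi:F\rightarrow[0,1]^\mu$ a map. For $\alpha\leq\mu$ put
$\pi_\alpha(y)=\pi(y)\restriction\alpha$ and $L_\alpha=\pi_\alpha[F]$. There
is an increasing sequence $\{F_\alpha:\alpha<\mu\}$ of closed subsets of $F$
such that $\pi_\alpha$ maps $F_\alpha$ irreducibly onto $L_\alpha$.
\end{lemma}

\begin{proof}
For $\alpha<\mu$ choose irreducible maps
$q_\alpha:Q_\alpha\rightarrow L_\alpha$, where the $Q_\alpha$ are pairwise
disjoint compact ED spaces. By recursion on $\beta<\mu$ we define an ED
topology on $P_\beta=\bigcup_{\alpha\leq\beta}Q_\alpha$ and a map
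$g_\beta:P_\beta\rightarrow L_\beta$ extending $q_\beta$. For
$\alpha<\beta$, the inclusion of $P_\alpha$ in $P_\beta$ will be continuous,
and $g_\beta(x)\restriction\alpha=g_\alpha(x)$ for $x\in P_\alpha$.

Suppose that $\beta\leq\mu$ and that this has been done below $\beta$. Let
$R_\beta$ be the direct limit of $\{P_\alpha:\alpha<\beta\}$ (so
$R_0=\emptyset$), and let $\gamma=\sup\{\alpha:\alpha<\beta\}$. For
$x\in R_\beta$ put
$$g(x)=\bigcup\{g_\alpha(x):\alpha<\beta\mbox{ and }x\in P_\alpha\}.$$
By compactness $g(x)\in L_\gamma$. Each coordinate of $g$ is continuous on
each $P_\alpha$, so $g$ is continuous. By Lemmas \ref{ED} and \ref{lift}
there is a map $\varphi_\beta:R_\beta\rightarrow F$ with
$\pi_\gamma\circ\varphi_\beta=g$. Thus $\pi_\alpha\circ\varphi_\beta$
extends $g_\alpha$ for all $\alpha<\beta$. If $\beta<\mu$, use Lemma
\ref{lift} again to get $h_\beta:R_\beta\rightarrow Q_\beta$ with
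$q_\beta\circ h_\beta=\pi_\beta\circ\varphi_\beta$, and set
$$P_\beta=R_\beta\cup_{h_\beta}Q_\beta,\qquad
g_\beta=(\pi_\beta\circ\varphi_\beta)\cup q_\beta.$$
The requirements hold by Lemma \ref{ED} and (\ref{glue}).

Finally let $F_\alpha=\varphi_\mu[Q_\alpha]$. On $Q_\alpha$ the map
$\pi_\alpha\circ\varphi_\mu$ is the irreducible map $q_\alpha$, so
$\pi_\alpha$ maps $F_\alpha$ irreducibly onto $L_\alpha$. If $\alpha<\beta$
and $x\in Q_\alpha$, then
$\varphi_\mu(x)=\varphi_\mu(h_\beta(x))\in F_\beta$ by (\ref{glue}).
\end{proof}

\begin{definition}\label{setup}
Let $F$ be a compact space of infinite $\pi$-weight $\mu$. A
{\em presentation\/} of $F$ consists of a map $\pi:F\rightarrow[0,1]^\mu$
for which the sets
$$W_\xi=\{y\in F:\pi(y)(\xi)>0\}\qquad(\xi<\mu)$$
form a $\pi$-base, together with $\pi_\alpha$, $L_\alpha$ and $F_\alpha$ as
in Lemma \ref{chain}.
\end{definition}

Presentations exist because there is a $\pi$-base of $\mu$ cozero sets. The
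map $\pi$ of a presentation is irreducible onto $L_\mu$. If $\mu$ is
uncountable and $\alpha<\mu$, then $L_\alpha$ has weight less than $\mu$,
and so $F_\alpha$ has $\pi$-weight less than $\mu$. If $F$ is ccc, then so
are all the $L_\alpha$ and $F_\alpha$. For $\xi<\beta$ the set $W_\xi$ is a
full preimage under $\pi_\beta$, and Proposition \ref{irr} gives the
following.

\begin{proposition}\label{trace}
Let $S\subset\beta<\mu$ and $W=\bigcup_{\xi\in S}W_\xi$. If $\pi_\beta[W]$
is dense in $L_\beta$, then $W\cap F_\beta$ is dense in $F_\beta$.
\end{proposition}

\section{Proof of Theorem \ref{main}}

\begin{theorem}\label{ccc}
An $n$-to-1 map from a compact $F$-space $X$ onto $K$ splits over every
closed ccc subspace of $K$.
\end{theorem}

We will argue by induction on the $\pi$-weight of the subspace. Lemma
\ref{chain} takes care of uncountable cofinality. For countable cofinality
we need the following lemma.

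\begin{lemma}\label{touch}
Let $F\subset K$ be closed and let $\pi:F\rightarrow L$ be irreducible.
Assume that for every non-empty closed nowhere dense $Z\subset L$ there is a
closed set $H\subset L$ such that
\begin{enumerate}
\item $Z$ is a nowhere dense subset of $H$, and
\item every closed subset of $F$ that $\pi$ maps irreducibly onto $H$ is
split.
\end{enumerate}
Then $F$ is not wild.
\end{lemma}

\begin{proof}
Suppose that $F$ is wild. List the non-empty closed nowhere dense subsets of
$L$ as $\{Z_\alpha:\alpha<\theta\}$. Choose $H_\alpha$ for $Z_\alpha$ as in
the hypothesis, and choose irreducible maps
$q_\alpha:Q_\alpha\rightarrow H_\alpha$ from pairwise disjoint compact ED
spaces. We define an increasing sequence of ED spaces $P_\alpha$
$(\alpha\leq\theta)$ and maps $g_\alpha:P_\alpha\rightarrow L$, each
extending the earlier ones.

Let $P_0$ consist of a single new point $p$, and let $g_0(p)$ be any point
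of $L$. At a limit stage take the direct limit of the spaces and the union
of the maps. Given $P_\alpha$ and $g_\alpha$, let $A_\alpha$ be the interior
in $P_\alpha$ of the closed set $g_\alpha^{-1}[Z_\alpha]$. Since $P_\alpha$
is ED, the set $A_\alpha$ is clopen and is itself ED. We have
$g_\alpha[A_\alpha]\subset H_\alpha$, so by Lemma \ref{lift} there is a map
$h_\alpha:A_\alpha\rightarrow Q_\alpha$ with
$q_\alpha\circ h_\alpha=g_\alpha\restriction A_\alpha$. Put
$$P_{\alpha+1}=P_\alpha\cup_{h_\alpha}Q_\alpha,\qquad
g_{\alpha+1}=g_\alpha\cup q_\alpha.$$
The spaces are ED by Lemma \ref{ED}, and the functions are continuous by
(\ref{glue}).

Now use Lemma \ref{lift} to choose $\varphi:P_\theta\rightarrow F$ with
$\pi\circ\varphi=g_\theta$. Since $\pi\circ\varphi$ agrees with $q_\alpha$
on $Q_\alpha$, the closed set $\varphi[Q_\alpha]$ is mapped irreducibly onto
$H_\alpha$. By (2) it is split. Let $y=\varphi(p)$ and
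$U=\varphi^{-1}[O_y]$. By Lemma \ref{local}, $U\cap Q_\alpha$ is open in
$Q_\alpha$. By (\ref{glue}), $h_\alpha[U\cap A_\alpha]\subset U$. It follows
by induction on $\alpha$ that $U\cap P_\alpha$ is open in $P_\alpha$.

As $F$ is wild, the split set $O_y\cap F$ is nowhere dense in $F$. The image
of its closure under $\pi$ is therefore $Z_\alpha$ for some $\alpha<\theta$,
and $g_\theta[U]\subset Z_\alpha$. Hence
$p\in U\cap P_\alpha\subset A_\alpha$, and so $h_\alpha(p)\in U$. Thus
$U\cap Q_\alpha$ is a non-empty open subset of $Q_\alpha$ which $q_\alpha$
maps into $Z_\alpha$. This is impossible, since by (1) the set
$q_\alpha^{-1}[H_\alpha\setminus Z_\alpha]$ is dense in $Q_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ccc}]
Assume that the theorem fails. By Lemma \ref{sum}(2) there is a wild ccc
set. Let $F$ be one whose $\pi$-weight $\mu$ is as small as possible. Then
$\mu$ is infinite and, by Lemma \ref{sum}(2) again,
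\begin{equation}\label{minimal}
\mbox{closed ccc subsets of $K$ of $\pi$-weight less than $\mu$ are split.}
\end{equation}
Fix a presentation of $F$.

First assume that $\mu$ has uncountable cofinality. Pick $y\in F_0$. Since
$O_y\cap F$ is nowhere dense in the ccc space $F$, there is a countable
$S\subset\mu$ such that $W=\bigcup_{\xi\in S}W_\xi$ is dense in $F$ and
disjoint from $O_y$. Take $\beta<\mu$ with $S\subset\beta$. By Proposition
\ref{trace}, $W\cap F_\beta$ is dense in $F_\beta$. But $F_\beta$ is split
by (\ref{minimal}), and it contains $y$. So $O_y\cap F_\beta$ is a non-empty
open subset of $F_\beta$ that misses $W$, a contradiction.

Now assume that $\mu$ has countable cofinality. We obtain a contradiction by
checking the hypothesis of Lemma \ref{touch} for the map $\pi$ from $F$ onto
$L=L_\mu$. Call a subset of $L$ {\em basic\/} if it is defined by requiring
finitely many coordinates to lie in given open intervals with rational
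endpoints. The basic sets are cozero sets and they form a base.

Let $Z\subset L$ be non-empty, closed and nowhere dense. Choose a maximal
disjoint family of non-empty basic sets whose closures miss $Z$. It is
countable and its union is dense. An open set that meets $Z$ is not covered
by the closures of finitely many members, and so it meets infinitely many
members. In particular the family is infinite, and we list it without
repetition as $\{V_k:k\in\omega\}$.

We claim that there are closed ccc sets $M_k\subset L$, each of $\pi$-weight
less than $\mu$, such that for each basic set $B$ and all but finitely many
$k$,
\begin{equation}\label{meets}
B\cap V_k\neq\emptyset\quad\mbox{implies}\quad
B\cap V_k\cap M_k\neq\emptyset.
\end{equation}
If $\mu=\omega$, enumerate the basic sets and let $M_k$ be a finite set that
satisfies (\ref{meets}) for the first $k$ of them. If $\mu>\omega$, choose
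an increasing sequence $\{\alpha_k:k\in\omega\}$ cofinal in $\mu$ such that
$V_k$ depends only on coordinates below $\alpha_k$. Let $M_k$ be a closed
subset of $L$ that projects irreducibly onto $L_{\alpha_k}$. It is ccc and
has $\pi$-weight less than $\mu$. Also (\ref{meets}) holds as soon as $B$
depends only on coordinates below $\alpha_k$. This proves the claim.

Let $H$ be the closure of $\bigcup_k(V_k\cap M_k)$. A basic set that meets
$Z$ meets infinitely many $V_k$, so it meets $H$ by (\ref{meets}). Thus
$Z\subset H$. Since $Z$ is closed and misses every $V_k$, it is nowhere
dense in $H$.

Suppose that $\pi$ maps a closed set $T\subset F$ irreducibly onto $H$. The
sets $T_k=T\cap\pi^{-1}[V_k]$ are pairwise disjoint cozero subsets of $T$,
and their union is dense in $T$. The set $V_k\cap H=V_k\cap M_k$ is open in
$M_k$, so it is ccc and has $\pi$-weight less than $\mu$. By Proposition
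\ref{irr} the same is true of $T_k$, and hence of $\overline{T_k}$. So each
$T_k$ is split by (\ref{minimal}), and $T$ is split by Lemma \ref{sum}(1).
Lemma \ref{touch} now says that $F$ is not wild, which is the desired
contradiction.
\end{proof}

To deduce Theorem \ref{main}, let $X=\Nstar$. If $U\subset K$ is open and
ccc, then $\overline U$ is split, and so $f^{-1}[U]$ is homeomorphic to
$U\times n$. Thus $f^{-1}[U]$ is an open ccc subset of $\Nstar$, and it must
be empty. If $E\subset K$ is countable, then $\overline E$ is split and
therefore embeds in $\Nstar$. So $E$ is $C^*$-embedded in $\overline E$,
and hence in $K$ by Tietze's theorem. This completes the proof.

\begin{corollary}\label{betaN}
Every $n$-to-1 image of $\bN$ is homeomorphic to $\bN$.
\end{corollary}

\begin{proof}
The image $K$ is separable, so it is split. Hence $\bN$ is partitioned into
$n$ closed copies of $K$. Each is an infinite clopen subset of $\bN$ and so
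is homeomorphic to $\bN$.
\end{proof}

\section{Proof of Theorem \ref{two}}

Define $K_0=K$ and $K_{i+1}=D(K_i)$ for $i\in\omega$.

\begin{theorem}\label{strata}
Let $f$ be an $n$-to-1 map from a compact $F$-space $X$ onto $K$. Then no
wild subset of $K$ has $\pi$-weight less than $\aleph_\omega$. If $K$ has no
wild subsets, and in particular if $X$ has weight less than $\aleph_\omega$,
then each $K_{i+1}$ is nowhere dense in $K_i$, and $K_m=\emptyset$ for some
$m\in\omega$.
\end{theorem}

Without the ccc, a closed set that has no wild subsets need not be split. In
the example of \cite{DS}, $K_1$ consists of the point at which the two
tie-points are identified. So we replace the first half of the proof of
Theorem \ref{ccc} by a reflection argument.

\begin{lemma}\label{reflect}
If the $\pi$-weight $\mu$ of a wild set $F$ is regular and uncountable, then
$F$ has a wild subset of $\pi$-weight less than $\mu$.
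\end{lemma}

\begin{proof}
Fix a presentation of $F$. We first show that if $\alpha<\mu$ and
$y\in F_\alpha$, then $y\in D(F_\beta)$ for some $\beta<\mu$. The set
$O_y\cap F$ is nowhere dense in $F$. So for each non-empty basic set
$B\subset L_\mu$ there is $\xi(B)<\mu$ with
$W_{\xi(B)}\subset\pi^{-1}[B]\setminus O_y$. Since $\mu$ is regular and
uncountable, there is a limit ordinal $\beta$, with $\alpha<\beta<\mu$, such
that $\xi(B)<\beta$ whenever $B$ is defined using only coordinates below
$\beta$. Let $W$ be the union of those $W_\xi$, with $\xi<\beta$, that miss
$O_y$. Then $\pi_\beta[W]$ is dense in $L_\beta$. By Proposition
\ref{trace}, $O_y\cap F_\beta$ has empty interior in $F_\beta$, and so
$y\in D(F_\beta)$ by Lemma \ref{local}.

Each $F_\alpha$ has a dense subset of size less than $\mu$, and the closed
sets $D(F_\beta)$ increase with $\beta$. By regularity, for each
$\alpha<\mu$ there is $\beta<\mu$ with $F_\alpha\subset D(F_\beta)$. Choose
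$\alpha_0<\alpha_1<\cdots$ with $F_{\alpha_k}\subset D(F_{\alpha_{k+1}})$,
and let $\delta<\mu$ be their supremum. The set
$\pi_\delta[\bigcup_kF_{\alpha_k}]$ projects onto each $L_{\alpha_k}$, so it
is dense in $L_\delta$. Since $\pi_\delta$ is irreducible on $F_\delta$, it
follows that $\bigcup_kF_{\alpha_k}$ is dense in $F_\delta$. This dense set
is contained in the closed set $D(F_\delta)$. Thus $F_\delta$ is wild, and
its $\pi$-weight is less than $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strata}]
A closed set of countable $\pi$-weight is split by Theorem \ref{ccc}, so it
is not wild. By Lemma \ref{reflect} and induction on $k\in\omega$, no wild
set has $\pi$-weight $\aleph_k$. The weight of $K$ is at most that of $X$,
so there are no wild sets if $X$ has weight less than $\aleph_\omega$.

Assume that there are no wild sets. Then $D(F)$ is nowhere dense in $F$ for
every closed $F$. By compactness it remains to show that
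$F=\bigcap_iK_i$ is empty, and for this it is enough to show that $D(F)=F$.
Let $y\in F$ and let $N$ be a closed neighborhood of $y$ in $K$. For each
$i$ we have $y\in D(K_i)$, so we can pick
$z_i\in(N\cap K_i)\setminus O_y$. The closure $T$ of $\{z_i:i\in\omega\}$ is
split by Theorem \ref{ccc}. The set $O_y\cap T$ is open in $T$ and contains
no $z_i$, so it is empty. Any cluster point of the sequence therefore lies
in $(N\cap F)\setminus O_y$. Since $N$ was arbitrary, $y\in D(F)$ by Lemma
\ref{local}.
\end{proof}

We can now prove Theorem \ref{two}. Let $X=\Nstar$ and assume that
$\cee<\aleph_\omega$. Theorem \ref{strata} supplies the sets
$K_0,\ldots,K_m$. Each point of $K_i\setminus K_{i+1}$ has a split
neighborhood in $K_i$, so $f$ is a covering map over
$K_i\setminus K_{i+1}$.

Next we check that $K$ is zero-dimensional. Let $C\subset K$ be non-empty,
closed and connected. Let $i$ be largest such that $C\subset K_i$, and pick
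$y\in C\setminus K_{i+1}$. Some closed neighborhood of $y$ in $C$ is split
and so embeds in $\Nstar$. Hence $y$ has arbitrarily small clopen
neighborhoods in $C$, and $C=\{y\}$. So the compact space $K$ is totally
disconnected, as required.

Each point of the dense open set $K\setminus K_1$ now has a split clopen
neighborhood $T$. The clopen set $f^{-1}[T]$ is partitioned into $n$ closed
copies of $T$. These are non-empty clopen subsets of $\Nstar$, so $T$ is
homeomorphic to $\Nstar$. It follows that $K$ has weight $\cee$ and has no
isolated points. If $n>1$, the complement of one of these copies is a proper
closed set that maps onto $K$, so $f$ is not irreducible.

For the remaining properties we show that
\begin{equation}\label{saturated}
f^{-1}[\,\overline U\,]=\overline{f^{-1}[U]}\quad
\mbox{for every cozero set }U\subset K.
\end{equation}
The right side is contained in the left by continuity. Let
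$y\in\overline U$, and let $i$ be largest such that
$y\in\overline{U\cap K_i}$. Choose a clopen neighborhood $N$ of $y$ that
misses $U\cap K_{i+1}$, and put $V=U\cap N\cap K_i$. Then
$y\in\overline V$, and $V$ is a $\sigma$-compact open subset of $K_i$ that
misses $D(K_i)$. So $V$ is the union of countably many pairwise disjoint
split clopen subsets of $K_i$. By Lemma \ref{sum}(1), $\overline V$ is
split. For each section $s_j$ over $\overline V$ we have
$s_j(y)\in\overline{s_j[V]}\subset\overline{f^{-1}[U]}$. This proves
(\ref{saturated}).

If $U$ and $U'$ are disjoint cozero subsets of $K$, then their preimages
have disjoint closures in $\Nstar$. By (\ref{saturated}), $U$ and $U'$ have
disjoint closures, so $K$ is an $F$-space. Finally, a non-empty
$G_\delta$-subset of $K$ contains a non-empty zero set $Z$. Since
$f^{-1}[Z]$ has non-empty interior in $\Nstar$, (\ref{saturated}) shows that
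$K\setminus Z$ is not dense. Therefore $K$ is a Parovi\v cenko space, and
Theorem \ref{two} is proved.

\section{Questions}

\begin{question}
Is Theorem \ref{two} true without the assumption $\cee<\aleph_\omega$? In
particular, is it consistent that there is an irreducible 2-to-1 map on
$\Nstar$?
\end{question}

\begin{remark}
The assumption was used only to exclude wild sets. By Theorem \ref{ccc} and
Lemma \ref{reflect}, if there are wild sets, then the least $\pi$-weight of
one is a singular cardinal.
\end{remark}

\begin{remark}
Some hypothesis on the domain is needed in Theorems \ref{ccc} and
\ref{strata}. Replacing each point of the circle by two adjacent points
gives a separable compact space with a 2-to-1 map onto the circle, and for
this map the circle is wild.
\end{remark}

\begin{remark}
Corollary \ref{betaN} also gives information about van Douwen's examples.
Let $Y$ be a countable Tychonoff space without isolated points, and suppose
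that a bijection from $\Naturals$ to $Y$ extends to a map
$g:\bN\rightarrow\beta Y$ whose fibers have at most two points. Since
$\beta Y$ is not homeomorphic to $\bN$, some $y\in\beta Y$ has only one
preimage. If $E\subset Y$ is nowhere dense, then each point of $\overline E$
is also in $\overline{Y\setminus E}$ and so has two preimages. Thus $y$ is
in the closure of no nowhere dense subset of $Y$. That is, every such $Y$
has a remote point in ZFC.
\end{remark}

\begin{question}
Does every $n$-to-1 map on a compact extremally disconnected space split
over its whole range? By Theorem \ref{ccc} it does if the range is ccc.
\end{question}

\end{document}
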